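\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ee}{\mathsf{e}}

\begin{document}

\title{Noether symmetries of arbitrary order in cosmology with scalar and gauge fields: classification and the selection rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all potentials $V(\phi)$ and gauge kinetic functions $f(\phi)$ for which the Bianchi I cosmology of Soda et al. has a Noether charge beyond the three kinematical ones. The charge may be a polynomial of any degree in the momenta, the time gauge is free, and no ansatz is made for $V$ or $f$. Exactly three families occur. The model is Liouville integrable by such charges only for exponential couplings lying on one hyperbola or at five Toda points, and in every other case all the charges are determined. The quadratic charges survive quantization and reduce the Wheeler-DeWitt (WDW) equation. No integrable coupling supports anisotropic power-law inflation, which limits the use of Noether symmetries as a selection rule. For the isotropic truncation used in earlier work, we find all couplings with an additional point symmetry.
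\end{abstract}

\maketitle

In the Noether symmetry approach to cosmology \cite{CRRS}, the free functions of a model are fixed by requiring a conservation law. Capozziello and Lambiase \cite{CL} observed that the conserved momenta give oscillating solutions of the Wheeler-DeWitt (WDW) equation, and proposed this as a rule for selecting classical universes. To know what the rule selects in a given theory, one needs the complete list of its symmetries.

A theory of particular interest is the one with a scalar field coupled to a gauge field, in which Soda et al. found anisotropic inflation \cite{WKS,KSW}. Its Noether point symmetries were studied by Vakili \cite{Vak} and by Zhang \cite{Zhang} on a Friedmann-Robertson-Walker (FRW) background in cosmic time. Zhang obtained one family of couplings and solved the WDW equation for an exponential member of it. Paliathanasis and Vakili \cite{PV} then treated the Lie point symmetries of the WDW equation, and Zhang's family has recently been extended to triplets of one-forms and two-forms \cite{AK}. All these works concern charges linear in the momenta and an isotropic metric.

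Beyond this setting, particular solvable cases are known. Charmousis et al. \cite{CGS} integrated the cylindrically symmetric equations for exponential couplings obeying one relation. Liouville and Toda systems have been constructed in related theories \cite{GIM,Kan,Lu}. For an FRW scalar field without a gauge field, Sokolov and Sorin \cite{SS} gave conditions for integrals of degree at most three. In mechanics, Kozlov and Treshchev \cite{KT} classified complete sets of polynomial integrals when the kinetic energy is positive and the potential is assumed to be a sum of exponentials (see also Ref.~\cite{ET}, which includes a singularity analysis for indefinite kinetic energy). We borrow from Ref.~\cite{KT} the idea of extracting integrality conditions from infinitely many resonances. In our problem the kinetic energy is indefinite, a single additional integral is assumed, and the exponential form has to be proved.

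We start from the action, in reduced Planck units,
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\partial\phi)^2-V(\phi)-\frac14f^2(\phi)F_{\mu\nu}F^{\mu\nu}\right].
\end{equation}
We assume only that $V$ and $f$ are real, smooth and without zeros on an open interval of $\phi$. Analytic couplings with isolated zeros are covered by working on a subinterval. We take $\phi=\phi(\tau)$, the gauge potential $A(\tau)dx_1$, and the diagonal Bianchi I metric
\begin{equation}
ds^2=-N^2d\tau^2+e^{2\alpha}\left[e^{-4\sigma}dx_1^2+e^{2\sigma+2\sqrt3\sigma_-}dx_2^2+e^{2\sigma-2\sqrt3\sigma_-}dx_3^2\right].
\end{equation}
The point-like Lagrangian is
\begin{equation}\label{lag}
\mathcal L=\frac{e^{3\alpha}}{N}\left[-3\dot\alpha^2+3\dot\sigma^2+3\dot\sigma_-^2+\frac12\dot\phi^2+\frac12f^2e^{-2\alpha+4\sigma}\dot A^2\right]-Ne^{3\alpha}V .
\end{equation}
The equation for $\sigma$ forbids constant $\sigma$ unless $\dot A=0$, so the anisotropy must be kept. We return to the isotropic truncation at the end.

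Put $x=6\alpha$, $y=2\alpha-4\sigma$, $z=\sqrt6\,\sigma_-$ and $W=1/(2f^2)$, and write $q=(x,y,\phi)$ and $p=(p_x,p_y,p_\phi)$. The Hamiltonian is $Ne^{-3\alpha}C$, where
\begin{gather}
C=\tfrac12p_z^2+H,\qquad H=\tfrac12\ip pp+U,\qquad U=e^xV+p_A^2e^yW,\label{C}\\
\ip pp=-6p_x^2-4p_xp_y+2p_y^2+p_\phi^2 .
\end{gather}
From now on a dot means $\{\,\cdot\,,C\}$. We extend the form $\ip{\cdot}{\cdot}$ bilinearly to $\mathbb C^3$ and denote the standard basis by $a_0,b_0,\ee$, so that $\dot x=\ip{a_0}p$ and $\dot y=\ip{b_0}p$. A term $e^{\lambda\phi}$ in $V$ contributes $e^{a\cdot q}$ to $U$, and a term $e^{\mu\phi}$ in $W$ contributes $p_A^2e^{b\cdot q}$. Here $a=a_0+\lambda\ee$ and $b=b_0+\mu\ee$. We call these vectors \emph{exponents}. Their products are
\begin{equation}\label{gram}
\ip a{a'}=\lambda\lambda'-6,\qquad \ip b{b'}=\mu\mu'+2,\qquad \ip ab=\lambda\mu-2 .
\end{equation}

By a \emph{charge} we mean a polynomial $F$ in the five momenta, with coefficients smooth in $(x,y,z,\phi,A)$, such that $\dot F=0$ on $C=0$. Charges that agree on $C=0$ are identified, and complex coefficients are allowed. This is the notion of conditional symmetry \cite{Kuchar}, extended to any degree. It includes the constant of motion of every vector field $X$ with $L_X\mathcal L=0$, for every choice of $N$ as a function on the minisuperspace. It also includes those of the generalized Noether symmetries that are polynomial in the velocities. For all $V$ and $f$ there are three \emph{kinematical} charges,
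\begin{equation}\label{kin}
p_A,\qquad p_z,\qquad D=p_y+\tfrac12Ap_A .
\end{equation}
They generate shifts of $A$ and volume-preserving rescalings of the spatial coordinates. Our task is to find all the others.

We first derive the determining equations. Division by $C$ puts every polynomial in the form $F^++p_zF^-$, with $F^\pm$ free of $p_z$. This form is unique on $C=0$, since at each point $H<0$ on an open set of momenta.

The charges of bounded degree form a finite-dimensional space. Indeed, the even and odd parts of a charge are separately conserved. Each can be made homogeneous in the momenta by inserting powers of the quadratic form $(e^xV-C)/(e^xV)$, which equals $1$ on $C=0$. By homogeneity the result commutes with this form everywhere. It is therefore a Killing tensor of a fixed metric, and Killing tensors of given rank form a finite-dimensional space \cite{Thompson}.

This space is preserved by $\partial_A$, $\partial_z$ and
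\begin{equation}
S_x=\partial_x+\tfrac12\sum_ip_i\partial_{p_i},\qquad S_y=\{\,\cdot\,,D\}=\partial_y+\tfrac12A\partial_A-\tfrac12p_A\partial_{p_A},
\end{equation}
where the sum is over all five momenta. Since $[S_y,\partial_A]=-\frac12\partial_A$, the operator $\partial_A$ is nilpotent on it, so every charge is a polynomial in $A$. Substituting $Ap_A=2(D-p_y)$, we get
\begin{equation}\label{elim}
p_A^mF=\sum_jD^jF_j,\qquad \partial_AF_j=0 .
\end{equation}
The constraint leaves $A$ free, so each $F_j$ is a charge. It is thus enough to study charges independent of $A$. On these, $\partial_z$, $S_x$ and $S_y$ commute.

A joint eigenfunction $G$ of the three operators, polynomial in the momenta, is fixed by its value at $p_A=1$. There it is a finite sum
\begin{equation}
G=e^{\kappa z}\sum_{k,l}G_{kl}(\phi,p,p_z)\,e^{kx+ly},
\end{equation}
with complex $k,l,\kappa$. The $G_{kl}$ have degree at most one in $p_z$, and we regard them as polynomials on the cone $\ip pp+p_z^2=0$. The $(k,l)$ coefficient of $\dot G$ is
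\begin{equation}\label{L}
(k\dot x+l\dot y+\kappa p_z+p_\phi\partial_\phi)G_{kl}+\text{terms linear in }G_{k-1,l},\ G_{k,l-1}.
\end{equation}
The operator in parentheses is injective unless $k=l=\kappa=0$. To see this, divide an element of its kernel by the highest possible power of $p_\phi$ and set $p_\phi=0$. The remaining cone is irreducible, and $k\dot x+l\dot y+\kappa p_z$ does not vanish identically on it.

If $G$ is also a charge, we call it an \emph{eigencharge}. Each of its nonzero coefficients then needs a nonzero predecessor, except when $k=l=\kappa=0$. Hence $\kappa=0$ and $k,l$ are nonnegative integers. The coefficient $G_{00}$, which we call the \emph{symbol}, is independent of $\phi$ and determines all the others. The parts $G^\pm$ are separately conserved by $H$. Writing $\partial_c=c\cdot\partial/\partial p$, so that $\partial_c\ip{c'}p=\ip c{c'}$, we find that each part solves
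\begin{equation}\label{det}
(k\dot x+l\dot y+p_\phi\partial_\phi)F_{kl}=(V\partial_{a_0}+V'\partial_\ee)F_{k-1,l}+(W\partial_{b_0}+W'\partial_\ee)F_{k,l-1},\qquad F_{00}=P(p).
\end{equation}
We call a polynomial $P$ \emph{admissible} if Eq.~(\ref{det}) has a solution with all $F_{kl}$ polynomial in $p$. The degree falls by two at each step, so the solution terminates. The admissible polynomials form an algebra containing $\ip pp$, the symbol of $2H$. They remain admissible when $V$ or $W$ is multiplied by a constant, including zero.

To solve Eq.~(\ref{det}) we use the rotation generators
\begin{equation}
J_{cc'}=\ip cp\,\partial_{c'}-\ip{c'}p\,\partial_c
\end{equation}
for independent $c,c'$. If $n\ne0$ is orthogonal to $c$ and $c'$, the polynomials annihilated by $J_{cc'}$ are
\begin{equation}\label{axial}
P=\Phi\big(\ip pp,\ip np\big),
\end{equation}
with $\Phi$ a polynomial, whether or not $n$ is null. Let $\Phi_2$ be the derivative of $\Phi$ in its second argument. We call $P$ \emph{radial} if it is a polynomial in $\ip pp$, and \emph{axial}, with axis $n$, if it has the form (\ref{axial}) with $\Phi_2\neq0$. A polynomial annihilated by two non-proportional generators is radial.

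The Jacobian of $\ip pp$, $\ip np$ and $\ip cp$ is proportional to $\det(p,n,c)$. For $c\nparallel n$, it vanishes on the whole plane $\ip cp=0$ only when this plane is spanned by $n$ and $c$. Therefore, for axial $P$,
\begin{equation}\label{indep}
\Phi_2\not\equiv0\ \text{ on }\ \ip cp=0,\qquad\text{unless } c\parallel n\ \text{ or }\ \ip cc=\ip cn=0 .
\end{equation}
On that plane $\partial_cP=\ip cn\Phi_2$, so
\begin{equation}\label{perp}
\ip cp\ \text{ divides }\ \partial_cP\quad\Longrightarrow\quad c\perp n\ \text{ or }\ c\parallel n .
\end{equation}

Now let $P$ be admissible and not radial. We begin by showing that $V$ and $W$ are finite sums of exponentials with polynomial prefactors. Write the $(1,0)$ equation of (\ref{det}) in the variables $\dot x,p_\phi,p_y$, and replace $\dot x$ by the operator $-p_\phi\partial_\phi$ acting on the coefficient functions. The left side disappears, leaving
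\begin{equation}
T(\partial_\phi)V=0,\qquad T(\lambda)=\partial_aP\big|_{\dot x=-\lambda p_\phi}=-p_\phi^{-1}J_{a_0\ee}P\big|_{\dot x=-\lambda p_\phi}.
\end{equation}
If $J_{a_0\ee}P\ne0$, this contains a nontrivial linear differential equation with constant coefficients. Then $V$ has the stated form, and $\ip ap$ divides $\partial_aP$ for each of its exponents $a$. The same holds for $W$ if $J_{b_0\ee}P\neq0$.

Suppose that $J_{a_0\ee}P=0$. Then $P$ is axial with $n\perp a_0,\ee$, and $J_{b_0\ee}P\ne0$. By Eq.~(\ref{perp}), an exponent $b$ of $W$ either lies in the span of $a_0$ and $\ee$ or is orthogonal to $a_0$. Neither is possible, the latter because $\ip b{a_0}=-2$. The same argument applies with $V$ and $W$ exchanged. Hence
\begin{equation}\label{noplane}
J_{a_0\ee}P\ne0,\qquad J_{b_0\ee}P\ne0,
\end{equation}
and both functions have the stated form. Their exponents may still be complex.

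For generic $\theta\in\mathbb C$, let $u(\phi)e^{\lambda\phi}$ and $w(\phi)e^{\mu\phi}$ be the terms of $V$ and $W$ that maximize ${\rm Re}(\theta\lambda)$ and ${\rm Re}(\theta\mu)$. We call their exponents $a,b$ \emph{vertices}, and $(a,b)$ a \emph{leading pair}. A function with more than one exponent has at least two vertices.

The operator on the left of Eq.~(\ref{det}) is injective and commutes with $\partial_\phi$. By induction, $F_{kl}$ is a sum of exponentials with polynomial prefactors, each built from $k$ exponents of $V$ and $l$ exponents of $W$. The combination $k\lambda+l\mu$ arises in only one way, so $P$ is admissible for $(ue^{\lambda\phi},we^{\mu\phi})$. The corresponding prefactor has degree at most $k\deg u+l\deg w$ in $\phi$. Taking the coefficients of this power shows that $P$ is admissible for $(e^{\lambda\phi},e^{\mu\phi})$ as well.

Consider first a single vertex $c$ of either function, with the other function set to zero. After a rescaling and a shift of $\phi$, its prefactor is $\phi^d+O(\phi^{d-2})$. At order $k$ the solution has a prefactor $P_k\phi^{kd}+Q_k\phi^{kd-1}+\cdots$. Introduce a formal $\epsilon$ with $\epsilon^2=0$. The two highest powers of $\phi$ in Eq.~(\ref{det}) then combine into
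\begin{equation}\label{one}
k\ip{c_\epsilon}p\,(P_k+\epsilon Q_k)=\partial_{c_\epsilon}(P_{k-1}+\epsilon Q_{k-1}),\qquad c_\epsilon=c+\epsilon d\,\ee,
\end{equation}
with $P_0=P$ and $Q_0=0$. This says that $\sum_k(P_k+\epsilon Q_k)e^{kc_\epsilon\cdot q}$ is conserved by $\frac12\ip pp+e^{c_\epsilon\cdot q}$.

If $\ip cc\ne0$, take as coordinates $\xi=\ip{c_\epsilon}p$ and two linear forms annihilated by $\partial_{c_\epsilon}$. All $(\xi^{-1}\partial_\xi)^kP$ must be polynomials, so $P$ is even in $\xi$. It is thus invariant under the reflection $s_{c_\epsilon}$ along $c_\epsilon$, and in particular under $s_c$. The product $s_{c_\epsilon}s_c$ differs from the identity by a nonzero multiple of $\epsilon d\,J_{c\ee}$. Together with Eq.~(\ref{noplane}), this gives
\begin{equation}\label{refl}
\ip cc\ne0\quad\Longrightarrow\quad P\circ s_c=P\ \text{ and }\ d=0 .
\end{equation}
For a null vertex, Eq.~(\ref{one}) at $\epsilon=0$ gives instead
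\begin{equation}\label{null}
\ip cc=0\quad\Longrightarrow\quad \ip cp^k\ \text{ divides }\ \partial_c^kP\ \text{ for all }k .
\end{equation}

Consider next a leading pair $c,c'$, taken in either order, and suppose that $P$ is admissible for $U=e^{c\cdot q}+u(\phi)e^{c'\cdot q}$ with $u$ a polynomial. We remove the first term by passing to variables $(\tilde q,\pi)$,
\begin{equation}\label{can}
v\cdot q=v\cdot\tilde q-\ip vc\,h(t)\ \text{ for all }v,\qquad p=\pi-c\,\xi\,t\,h'(t),
\end{equation}
where now $\xi=\ip c\pi$, $t=e^{c\cdot\tilde q}/\xi^2$, $h(0)=0$ and $h'=(1+\frac12\ip cc t)^{-1}$. Substitution gives
\begin{equation}
p\cdot dq=\pi\cdot d\tilde q-2\,d(\xi th'),\qquad \tfrac12\ip pp+e^{c\cdot q}=\tfrac12\ip\pi\pi .
\end{equation}
So the transformation is canonical and the unperturbed motion is free. The part of the charge of order zero in $u$ is a power series in $t$ conserved by the free motion, and therefore equals $P(\pi)$. With $\gamma_k=c'+kc$, the second term of $U$ becomes $\sum_k\xi^{-2k}r_k(\tilde\phi)e^{\gamma_k\cdot\tilde q}$, where
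\begin{equation}\label{rk}
\sum_{k\ge0}r_k(\tilde\phi)\,t^k=u\big(\tilde\phi-\ip c\ee h(t)\big)\,e^{-\ip c{c'}h(t)} .
\end{equation}
The part of the charge linear in $u$ becomes $\sum_kg_ke^{\gamma_k\cdot\tilde q}$, with $g_k$ polynomial in $\tilde\phi$, $\pi$ and $\xi^{-1}$. Conservation requires
\begin{equation}
\big(\ip{\gamma_k}\pi+\pi_\phi\partial_{\tilde\phi}\big)g_k=\xi^{-2k}\big(r_k\,\partial_{\gamma_k}P+r_k'\,\partial_\ee P\big).
\end{equation}
If $r_k\ne0$, the highest power of $\tilde\phi$ shows that $\ip{\gamma_k}\pi$ divides $\partial_{\gamma_k}P$. Then $J_{cc'}P=J_{c\gamma_k}P$ vanishes on the plane $\ip{\gamma_k}\pi=0$. These planes are distinct, so \emph{$J_{ab}P=0$ unless all but finitely many $r_k$ vanish}.

We may always take $u=1$, for which
\begin{equation}
r_k=\frac{(-1)^k}{2^kk!}\prod_{j=0}^{k-1}\big(2\ip c{c'}+j\ip cc\big).
\end{equation}
Using both orders of the pair, we conclude that $J_{ab}P\ne0$ requires
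\begin{equation}\label{cartan}
\ip ab=0\qquad\text{or}\qquad -2\ip ab=m_1\ip aa=m_2\ip bb\neq0,\quad m_1m_2\le3,
\end{equation}
with positive integers $m_1,m_2$. The bound follows from Eq.~(\ref{refl}). On the span of $a$ and $b$, the map $s_as_b\neq1$ has determinant $1$ and trace $m_1m_2-2$, so it has infinite order if $m_1m_2\ge4$. It belongs to the one-dimensional algebraic group of rotations fixing the normal to $a$ and $b$. A polynomial invariant under an infinite subgroup of that group is annihilated by $J_{ab}$.

Equation (\ref{rk}) has a second consequence. Let $\ip ab=0$ and $\ip bb\ne0$, so that $\mu\neq0$ and the prefactor of $b$ is constant. Take $c=b$, and let $u$ be the prefactor of $a$. If $\deg u=d\ge1$, the coefficient of $\tilde\phi^{d-1}$ in Eq.~(\ref{rk}) contains the logarithm $h(t)$, and no $r_k$ vanishes. Thus
\begin{equation}\label{pref}
\ip ab=0,\quad\ip bb\ne0,\quad\deg u\ge1\quad\Longrightarrow\quad J_{ab}P=0 .
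\end{equation}

In the second case of Eq.~(\ref{cartan}), put $\beta=2-\lambda\mu$. Then
\begin{equation}\label{beta}
\lambda^2=6+\frac{2\beta}{m_1},\qquad\mu^2=\frac{2\beta}{m_2}-2,\qquad(4-m_1m_2)\beta^2+4(m_1m_2+3m_1-m_2)\beta=16m_1m_2 .
\end{equation}
The quadratic has one positive and one negative root. For the positive root, $\lambda^2>6$ and both $\lambda$ and $\mu$ are real. For the negative root, $\mu^2<0$ and $\lambda\mu>2$, so neither is real. In both cases of Eq.~(\ref{cartan}), therefore, $\lambda$ is real if and only if $\mu$ is real.

We can now determine $V$ and $W$. \emph{Suppose first that $P$ is not axial.} Its stabilizer in $O(3,\mathbb C)$ is then an algebraic group with trivial Lie algebra, hence finite, and every leading pair obeys Eq.~(\ref{cartan}). We claim that $V$ and $W$ are pure exponentials.

Assume that some vertex $c$ is null. Another vertex $c'$ of the same function would have $\ip c{c'}\ne0$, by Eq.~(\ref{gram}). Put $c''=c'$ if $c'$ is null, and $c''=s_{c'}c$ otherwise. Then the divisibility in Eq.~(\ref{null}) holds for the two independent null vectors $c$ and $c''$. Expand $P$ in $\ip cp$, $\ip{c''}p$ and the coordinate orthogonal to both. The two conditions force the first two coordinates to have equal powers in every monomial. This gives $J_{cc''}P=0$, a contradiction. So $c$ is the only exponent of its function, and it must be real. It is therefore an exponent $a$ of $V$ with $\lambda^2=6$. Every vertex of $W$ forms a leading pair with it and so has $\mu=2/\lambda$. Both prefactors are constant by Eqs.~(\ref{refl}) and (\ref{pref}), and the claim holds.

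Assume instead that no vertex is null. The reflections along the vertices generate a finite group, which is conjugate to a subgroup of $O(3,\mathbb R)$. Hence some real three-dimensional subspace, on which the form is positive, contains a multiple of every vertex. If $V$ and $W$ both had two vertices, the planes spanned by $a_0,\ee$ and by $b_0,\ee$ would be real for this subspace. So would their common line $\ee$ and the lines $a_0$, $b_0$ orthogonal to it. This is impossible, because
\begin{equation}
\frac{\ip{a_0}{b_0}^2}{\ip{a_0}{a_0}\ip{b_0}{b_0}}=-\frac13<0 .
\end{equation}
One of the functions therefore has a single exponent, which is real. By the remark after Eq.~(\ref{beta}), all vertices are real.

If the other function had two vertices, the three vertices would span $\mathbb R^{2,1}$. A finite subgroup of $O(2,1)$ preserves a timelike line, and each vertex must be parallel or orthogonal to this line. So one vertex is timelike and orthogonal to the other two. By Eq.~(\ref{gram}), it is an exponent $a$ of $V$, and the other two are $a'$ and $b$ with $\lambda'=6/\lambda$ and $\mu=2/\lambda$. But then $\ip{a'}b=\frac13\ip{a'}{a'}\ne0$, contrary to Eq.~(\ref{cartan}). With Eq.~(\ref{refl}), this proves the claim.

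\emph{Suppose next that $P$ is axial}, with axis $n$. By Eq.~(\ref{perp}), every exponent is orthogonal or parallel to $n$. By Eq.~(\ref{noplane}), each function has at most one exponent of each kind, so all exponents are vertices. A null exponent is orthogonal to $n$ in either case. Hence $W$ has none, since its null exponents $\mu=\pm i\sqrt2$ would occur together.

If all prefactors are constant, then either $V$ and $W$ are pure exponentials, or one of them has two exponents, one parallel and one orthogonal to $n$. In the latter case the other function has a single real exponent, orthogonal to $n$. Equation (\ref{gram}) then fixes the exponents as in Eq.~(\ref{II}) or Eq.~(\ref{III}) below.

The remaining possibility is that $V$ has a null exponent $a\perp n$ whose prefactor $u$ has degree $d\ge1$. Put $\xi=\ip ap$ and $E=e^{a_\epsilon\cdot q}$. The quantity $\ip np+\epsilon d\ip n\ee E/\xi$ is conserved by $\frac12\ip pp+E$. Since Eq.~(\ref{one}) has a unique rational solution,
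\begin{equation}
\sum_kQ_kE^k=d\,\ip n\ee\,\frac E\xi\,\Phi_2\big(\ip pp+2E,\ip np\big)
\end{equation}
as polynomials in $E$. Here $\ip n\ee\ne0$ by Eq.~(\ref{noplane}), and the highest coefficient of $\Phi_2$ in $E$ is a nonzero polynomial in $\ip np$. It must be divisible by $\xi$, so we may set $n=a$. Then $V=ue^{\lambda\phi}$ with $\lambda^2=6$, and $W$ is a multiple of $e^{\mu\phi}$ with $\lambda\mu=2$. We scale this multiple to one.

To bound $d$, let $\Xi=\sum\Xi_{kl}e^{(ka+lb)\cdot q}$ be the formal solution of Eq.~(\ref{det}) with $\Xi_{00}=\xi$, whose coefficients are polynomial in $\phi$ and rational in $p$. We find $\Xi_{01}=0$ and
\begin{equation}
\Xi_{10}=\lambda\left(\frac{u'}\xi-\frac{p_\phi u''}{\xi^2}+\cdots\right),\qquad\Xi_{11}=-\frac{2u''}{\xi^2\ip{a+b}p}+\cdots,
\end{equation}
where the dots contain higher derivatives of $u$. By uniqueness, the charge with symbol $P$ is $\Phi(2H,\Xi)$. Its $(1,1)$ coefficient is $\Phi_2(\ip pp,\xi)\,\Xi_{11}$ plus terms with poles only at $\xi=0$. The vector $a+b$ is not null, so by Eq.~(\ref{indep}) the pole on $\ip{a+b}p=0$ survives unless $u''=0$. Hence $d=1$.

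We are left with three families. The first is
\begin{equation}\label{I}
\text{I:}\qquad V=V_0e^{\lambda\phi},\qquad W=W_0e^{\mu\phi}.
\end{equation}
For $n=\ee+\frac18(\lambda+\mu)a_0+\frac18(\lambda-3\mu)b_0$, which is orthogonal to $a$ and $b$, it has the charges
\begin{equation}
K=\ip np=p_\phi-\lambda p_x-\mu p_y,\qquad M=zK-p_z\,n\cdot q .
\end{equation}
The other two, with real $\lambda\neq0$ and with the members of family I excluded, are
\begin{align}
\text{II:}\qquad&V=\begin{cases}V_1e^{\lambda\phi}+V_2e^{6\phi/\lambda},&\lambda^2\ne6,\\(V_1+V_2\phi)e^{\lambda\phi},&\lambda^2=6,\end{cases}&&W=W_0e^{2\phi/\lambda},\label{II}\\
\text{III:}\qquad&V=V_0e^{\lambda\phi},&&W=W_1e^{2\phi/\lambda}+W_2e^{-\lambda\phi}.\label{III}
\end{align}
Potentials of the form (\ref{II}) are known from integrable FRW scalar cosmology \cite{FSS}, and a flux term of the form (\ref{III}) appears in Ref.~\cite{Kan}. Take $n=a_0+\lambda\ee$ in family II and $n=b_0+(2/\lambda)\ee$ in family III. Then $\ip n{\nabla U}$ equals $e^x(\lambda V'-6V)$ and $2p_A^2e^y(W+W'/\lambda)$ respectively. Both have the form $ge^{n\cdot q}$, with $g\neq0$ independent of $q$. Thus $Q=n\cdot q$ obeys $\ddot Q=-ge^Q$, and
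\begin{equation}\label{quad}
I=\tfrac12\ip np^2+ge^{n\cdot q}
\end{equation}
is a charge.

In family I there is a further charge whenever Eq.~(\ref{cartan}) holds. For $\lambda\mu=2$, which is the coupling relation of Ref.~\cite{CGS}, it is Eq.~(\ref{quad}) with $b$ in place of $n$. Otherwise Eq.~(\ref{beta}) gives five real points, up to $\phi\to-\phi$:
\begin{equation}\label{toda}
\begin{array}{c|c|c|c|c}
(m_1,m_2)&\lambda^2&\lambda\mu&\text{type}&\text{degree}\\\hline
(1,1)&2+\frac43\sqrt{21}&4-\frac23\sqrt{21}&A_2&3\\
(1,2)&10&0&B_2&4\\
(2,1)&\sqrt{65}-1&9-\sqrt{65}&B_2&4\\
(1,3)&4\sqrt{21}-6&8-2\sqrt{21}&G_2&6\\
(3,1)&\frac13(4\sqrt{133}-26)&24-2\sqrt{133}&G_2&6
\end{array}
\end{equation}
At these points $a$ and $b$ are simple roots in a Euclidean plane, and $H$ is the sum of $K^2/(2\ip nn)$ and an open Toda Hamiltonian. The latter has a second integral, polynomial in the momenta and the two exponentials, whose symbol is a basic Weyl invariant of the listed degree \cite{Toda}. For example, the second row is a minimally coupled Maxwell field with $V=V_0e^{\sqrt{10}\phi}$. Writing $U_V=e^xV$ and $U_W=p_A^2e^yW$, its charge is
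\begin{equation}
\left(\tfrac12\ip{a+b}p\ip bp-U_V\right)^2+\left(\ip{a+b}p^2+2U_V\right)U_W .
\end{equation}
We call the couplings of family I that satisfy Eq.~(\ref{cartan}) \emph{exceptional}.

It remains to show that the other couplings have no further charges. We first list the admissible polynomials. Outside the three families they are radial. In family I they are polynomials in $\ip pp$ and $K$, by Eq.~(\ref{cartan}). In families II and III they have the form (\ref{axial}) with the axis $n$ just given, and they are even in $\ip np$. Indeed, the even part is admissible by Eq.~(\ref{quad}). An odd part $\ip np\,\Theta(\ip pp,\ip np^2)$ would then be the symbol of a charge whose square is $2I\,\Theta(2H,2I)^2$, whereas $2I$ is not the square of a rational function of $p$. Since $2H=-p_z^2$ on the constraint, all eigencharges are functions of the charges already found.

Suppose that some charge independent of $A$ is not a sum of eigencharges. Then there is a charge $F$ in a joint generalized eigenspace such that $F_1=(S_x-s_1)F$, $F_2=(S_y-s_2)F$ and $F_3=\partial_zF$ are eigencharges, not all zero. Here $s_1,s_2$ are the eigenvalues. The function $G=F-xF_1-yF_2-zF_3$ is a joint eigenfunction, and $\dot G=-\dot xF_1-\dot yF_2-p_zF_3$. By Eq.~(\ref{L}), only nonnegative integers $k,l$ occur in $G$. If $\Pi_i$ is the symbol of $F_i$, the $(0,0)$ coefficient gives
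\begin{equation}\label{jordan}
\dot x\,\Pi_1+\dot y\,\Pi_2+p_z\Pi_3+p_\phi\,\partial_\phi G_{00}=0\qquad\text{on }\ip pp+p_z^2=0 .
\end{equation}

Outside family I, the $\Pi_i$ are polynomials in $p_z$ and $\ip np^2$, or in $p_z$ alone. At $p_\phi=0$ the form $\ip np$ is $\dot x$ or $\dot y$, and the cone reads
\begin{equation}
p_z^2=\tfrac16\dot x^2-\tfrac83p_y^2=8p_x^2-\tfrac12\dot y^2 .
\end{equation}
Its four points with given generic values of $p_z$ and $\dot x^2$, or of $p_z$ and $\dot y^2$, span the space of $(p_x,p_y,p_z)$. So all $\Pi_i$ vanish, a contradiction.

In family I, we first remove $z$ by means of $M$, exactly as in Eq.~(\ref{elim}). This is possible because $\partial_z$ is nilpotent. We then argue within the charges independent of $z$, so that $F_3=0$. The eigencharges $\{F_i,K\}$ have zero symbol and vanish. It follows that $\{F,K\}$ is an eigencharge with symbol $\partial_\phi G_{00}-\lambda\Pi_1-\mu\Pi_2$. The coefficients of $\dot x$, $\dot y$ and $p_\phi$ in Eq.~(\ref{jordan}) therefore depend only on $p_z$ and $K$. For generic values of these, $p$ runs over a conic that spans $\mathbb C^3$. Again all $\Pi_i$ vanish, and no charge has been missed.

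The charge $I$ commutes with the kinematical charges. Among $p_A,p_z,D,K,M$ the only brackets that can be nonzero are
\begin{equation}
\{D,p_A\}=\tfrac12p_A,\quad\{M,p_z\}=K,\quad\{M,K\}=-\ip nn p_z,\quad\{M,D\}=\tfrac18(3\mu-\lambda)p_z .
\end{equation}
Liouville integrability requires four independent commuting charges on $C=0$. For exceptional couplings these are $p_A$, $p_z$, $K$ and the further charge, which are independent because their symbols are. In the rest of family I, the five generators have a bracket matrix of rank four, so at most three independent functions of them commute. The same bound holds in families II and III, where there are four generators and the rank is two. We have thus reached the following classification.

\emph{The model (\ref{lag}) has a charge that is not a function of $p_A,p_z,D$ if and only if its couplings belong to family I, II or III. It is Liouville integrable by charges if and only if they belong to family I and either satisfy $\lambda\mu=2$ or appear in the list (\ref{toda}). For the other members of family I, every charge is a function of $p_A,p_z,D,K,M$. In families II and III, every charge is a function of $p_A,p_z,D,I$.}

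We now quantize by $p_j\to-i\partial_j$, which gives the WDW equation
\begin{equation}
\left[3\partial_x^2+2\partial_x\partial_y-\partial_y^2-\tfrac12\partial_\phi^2-\tfrac12\partial_z^2-e^yW\partial_A^2+e^xV\right]\Psi=0 .
\end{equation}
The linear charges commute with this operator $\hat C$, and so does $\hat I$. To check the latter, write $\nabla_n=\ip n\nabla$ and use $\nabla_nU=ge^Q$:
\begin{equation}
[\nabla_n^2,U]=ge^Q\big(\ip nn+2\nabla_n\big)=[\ip\nabla\nabla,ge^Q].
\end{equation}
The two contributions to $[\hat I,\hat C]$ therefore cancel. For $\ip nn\ne0$ the variable $Q$ separates,
\begin{equation}
\Psi=e^{i(P_AA+P_zz)}\,\mathcal Z_{i\nu}\!\left(\frac{\sqrt{8g}}{|\ip nn|}\,e^{Q/2}\right)\chi .
\end{equation}
Here $\mathcal Z_{i\nu}$ is a modified Bessel function, $\frac18\ip nn^2\nu^2$ is the eigenvalue of $\hat I$, and $\chi$ solves an equation in the two coordinates orthogonal to $Q$. For real $\nu\neq0$ the Bessel factor oscillates as $Q\to-\infty$. The mechanism of Ref.~\cite{CL} thus extends to couplings whose additional symmetry is of second order.

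The classification also shows what the selection rule excludes. The original model of anisotropic inflation \cite{WKS}, with $V\propto\phi^2$ and $\ln f\propto\phi^2$, has only the kinematical charges at any order. In the anisotropic power-law solutions of Ref.~\cite{KSW}, written in the gauge $N=e^{3\alpha}$, both $U_V$ and $U_W$ are positive multiples of $\tau^{-2}$, and $p\propto\tau^{-1}$. Hamilton's equations then give
\begin{equation}
p=\tau(U_Va+U_Wb),\qquad\ip bp=-2/\tau .
\end{equation}
Since $\ip bb>0$, these imply $\ip ab<0$, which excludes $\lambda\mu=2$. The constraint makes $p$ timelike, so the span of $a$ and $b$ is not Euclidean, which excludes the list (\ref{toda}). Hence \emph{no coupling that admits anisotropic power-law inflation is Liouville integrable by Noether charges of any order}. Additional symmetries help to construct classical universes, but a rule that demanded a complete set of them would discard these ones.

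Our classification concerns charges that are polynomial in the momenta, have no explicit time dependence, and are conserved on the whole constraint surface. It does not address non-polynomial integrals, or integrals that exist only at special values of the other charges, such as $p_z=0$. The phantom case is not covered either, because the proof uses the signature of the kinetic term.

In summary, we have solved the determining equations for Noether charges of every degree in the Bianchi I model with scalar and gauge fields, with $V$ and $f$ arbitrary. Three families of couplings have an additional symmetry. Only one curve and five points among them are integrable, and none of these supports anisotropic power-law inflation.

Finally, we comment on the FRW Lagrangian of Refs.~\cite{Vak,Zhang,PV}, obtained by setting $\sigma=\sigma_-=0$ in Eq.~(\ref{lag}). After a rescaling of $A$, it is a consistent reduction for an isotropic triplet of gauge fields. The couplings for which it has a point symmetry other than $\partial_A$, in some time gauge, can also be found completely. Such a symmetry is a Killing vector of the metric
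\begin{equation}
e^{6\alpha}V\left(-6\,d\rho_+d\rho_-+f^2e^{-2\alpha}dA^2\right),\qquad\rho_\pm=\alpha\pm\phi/\sqrt6 .
\end{equation}
The homothety $\partial_\alpha+A\partial_A$ acts on the Killing algebra and forces $\partial_A$ to act nilpotently. If the algebra has dimension greater than one, it therefore contains a vector $Z+(\gamma A+\eta)\partial_A$. Here $\gamma$ is constant, $Z\neq0$ is a vector field in the $(\alpha,\phi)$ plane, and $\eta$ is a function on that plane. The mixed Killing equations make $\eta$ constant, so we drop it. The remaining ones say that $Z$ is conformal and
\begin{equation}\label{kill}
{\rm div}\big(e^{6\alpha}VZ\big)=0,\qquad Z\ln\big|e^{4\alpha}Vf^2\big|=-2\gamma .
\end{equation}

Among these vectors choose a complex eigenvector of the homothety, with eigenvalue $-\kappa$. Then $\kappa\gamma=0$ and $Z=B_2e^{-\kappa\rho_+}\partial_++B_1e^{-\kappa\rho_-}\partial_-$, with constants $B_1,B_2$. For $\kappa=0$, Eq.~(\ref{kill}) can be satisfied exactly when $V$ and $f$ are both exponentials. For $\kappa\ne0$, put
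\begin{equation}
\Sigma(\phi)=B_1e^{\kappa\phi/\sqrt6}-B_2e^{-\kappa\phi/\sqrt6}.
\end{equation}
The vector $Z$ annihilates $e^{\kappa\alpha}\Sigma$, and $e^{2\kappa\alpha}Z$ is divergence free. Equation (\ref{kill}) therefore says that $Z$ annihilates $e^{(6-2\kappa)\alpha}V$ and $e^{4\alpha}Vf^2$, that is,
\begin{equation}\label{frw}
V=V_0\,\Sigma^{6/\kappa-2},\qquad f=f_0\,\Sigma^{1-1/\kappa}.
\end{equation}
Since $Vf^6\propto\Sigma^4$ and $Vf^2\propto\Sigma^{4/\kappa}$ are real, $\Sigma$ may be taken real and $\kappa$ is real.

The exponential couplings and Eq.~(\ref{frw}) are thus the complete list for the FRW Lagrangian. The couplings of Ref.~\cite{Zhang} are the single case $\kappa=3/2$, which is picked out by the gauge $N=1$. Hyperbolic potentials of this type were found for a scalar field with a perfect fluid in Ref.~\cite{PTBB}. The members with $B_1B_2\ne0$ and $\kappa\ne1$ show that an additional point symmetry does not require an exponential $f$, contrary to the conclusion of Ref.~\cite{PV}.

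\end{document}
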